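\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SI}{SI}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
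\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\Mquad}{\Mbar_{\mathrm{quad}}}
\newcommand{\Mrel}{\Mbar_{\mathrm{rel}}}

\title{Compact moduli of noncommutative del~Pezzo surfaces and pointed curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the moduli stack of potentials attached to an exceptional collection of global dimension two on a del Pezzo surface agrees, outside codimension two, with a moduli stack of curves of genus one with stable bundles. It follows that in every degree $d$, Smyth's compactification $\Mbar_{1,11-d}(10-d)$ is a compact moduli of noncommutative del Pezzo surfaces. The results hold in every characteristic. In particular, the compact moduli of noncommutative projective planes is $\bP(6,9,12)$ except in characteristic two, where it is $\bP(3,9,24)$.
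\end{abstract}

\section{Introduction}

Let $X$ be a complex del Pezzo surface of degree $d$, and put $n=12-d$ and $m=11-d$. Fix an algebraically closed field $\bk$ of arbitrary characteristic. All moduli spaces below are defined over $\bk$; the surface $X$ only supplies numerical data.

By a \emph{collection} we mean a full strong exceptional collection $(E_1,\dots,E_n)$ of vector bundles on $X$ such that $A_X=\End(\bigoplus_i E_i)$ has global dimension at most two. Examples are the Beilinson collection on $\bP^2$, the three-block collections of \cite{KN}, and all foundations of very strong helices of vector bundles. The algebra $A_X$ is described by a quiver $Q$ with relations, and noncommutative deformations of $X$ are obtained by varying the relations. Let $R$ be the $\bk^n$-bimodule with one basis vector for each minimal relation. A choice of relations is then an element of the vector space
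\[
 W=\Hom_{\bk^n\text{-}\bk^n}(R,\bk Q),
\]
which we call a \emph{potential}. Changes of generators and of relations form a connected linear algebraic group $G$ acting on $W$. We write $\SI=\bigoplus_{\chi\in X^*(G)}\SI_\chi\subset\bk[W]$ for the ring of semi-invariants, and call $\chi$ a \emph{weight} if $\SI_\chi\ne0$. The scheme
\[
 \Mbar_\chi=\Proj\bigoplus_{l\ge0}\SI_{l\chi}
\]
is called a \emph{compact moduli of relations} when this ring is finitely generated. This is automatic for three-block collections, where $G$ is reductive.

Compact moduli of relations were introduced by Abdelgadir, Okawa and Ueda \cite{AOU14}. For the Beilinson collection, $W$ is the space of $3\times3\times3$ tensors. The main theorem of \cite{AOU14} identifies $\Mquad=\Proj\bk[W]^{\SL_3^3}$ with $\bP(6,9,12)$ and with a quotient $\Mrel$ of $\Gr(3,9)$. It also shows that this surface is obtained from $\Mbar_{1,2}$, which compactifies the moduli of elliptic triples, by contracting the boundary divisor $\Delta_{0,2}$.

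To extend this to all collections, we replace triples by tuples. Let $v\colon K_0(X)\to\bZ^2$ be the map $(\rank,-K_X\cdot c_1)$, and put $\Lambda=\ker v$. A \emph{tuple} consists of a smooth or nodal integral curve $C$ of arithmetic genus one and stable bundles $F_1,\dots,F_n$ on $C$, where $F_i$ has rank and degree $v(E_i)$. The bundles are taken up to a common twist by a line bundle. A tuple determines a homomorphism
\begin{equation}\label{eq:period}
 \wp\colon\Lambda\to\Pic^0C,\qquad \sum_i c_i[E_i]\mapsto\bigotimes_i(\det F_i)^{c_i}.
\end{equation}
Let $\delta\in\Lambda$ be the class of a point, and let $S_1,\dots,S_n$ be the simple $A_X$-modules. Let $\Sigma$ be the set of those classes $[S_i]\pm[S_j]$ with $i>j$ which lie in $\Lambda$. We write $\sT$ for the stack of tuples, and $\sT^\circ$ for the open substack where $\wp(\alpha)\neq0$ for all $\alpha\in\Sigma\cup\{\delta\}$.

Finally, let $\sC_m\subset\cMbar_{1,m}$ be the open substack of irreducible curves, let $\lambda$ be the Hodge bundle, and put
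\[
 J_m=\bigoplus_{l\geq0}H^0(\sC_m,\lambda^l),\qquad \Mbar_{1,m}^{\,\infty}=\Proj J_m.
\]
By the work of Lekili and Polishchuk \cite{LP}, this is the coarse space of Smyth's stack $\cMbar_{1,m}(m-1)$, which is defined in \cite{Sm} for $\chr\bk\neq2,3$; see Proposition~\ref{pr:LP}.

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
\item For every collection, the assignment $(C,(F_i))\mapsto\End(\bigoplus_iF_i)$ defines an open immersion $\sT^\circ\to[W/G]$ whose complement has codimension at least two. It identifies $X^*(G)$ with $\Pic\sT^\circ$, and $\SI$ with the Cox ring of $\sT^\circ$.
\item Every del Pezzo surface has a collection and a character $\chi$ such that $\Mbar_\chi$ is a compact moduli of relations isomorphic to $\Mbar_{1,11-d}^{\,\infty}$. For $d=8,7,6,5$ this variety is, respectively,
\[
 \bP(1,2,2,3),\qquad\bP(1,1,1,2,2),\qquad\bP^5,\qquad\Gr(2,5).
\]
\item Suppose that $\SI$ is finitely generated and that $\chi$ lies in the relative interior of the cone spanned by the weights. Then there is a birational contraction $\Mbar_{1,11-d}\dashrightarrow\Mbar_\chi$ which contracts the divisor $\Delta_{0,2}$ where the first two marked points collide. A collection with finitely generated $\SI$ exists if and only if $X$ is not the blow-up of $\bP^2$ in one or two points.
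\item For the Beilinson collection,
\[
 \Mquad\cong\Mrel\cong
 \begin{cases}\bP(6,9,12)&\chr\bk\ne2,\\ \bP(3,9,24)&\chr\bk=2.\end{cases}
\]
In every characteristic there is a morphism $\Mbar_{1,2}\to\Mquad$ which contracts $\Delta_{0,2}$ to a point and is an isomorphism elsewhere. It is the normalized blow-up of the ideal $(c_4^3,\Delta)$ given by the usual modular forms, and it is a weighted blow-up if $\chr\bk\neq2,3$.
\end{enumerate}
\end{theorem}

A birational contraction is a birational map whose inverse contracts no divisor. The theorem of \cite{AOU14} is stated for $\chr\bk\ne3$, and its proof uses invariant theory in characteristic zero. By (4), its description of $\Mquad$ remains valid in characteristic three but has to be changed in characteristic two: the surfaces $\bP(3,9,24)\cong\bP(1,3,8)$ and $\bP(6,9,12)\cong\bP(1,2,3)$ have different local class groups. Pointed elliptic curves are attached to $3\times3\times3$ tensors in \cite{BH}, and integral equations for them are given in \cite{FR}. The existence of a cubic invariant in characteristic two goes back to Glynn \cite{Gl}.

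For other surfaces, the closest earlier result is due to Okawa and Ueda \cite{OU25}. They construct mutually inverse rational maps between moduli of potentials and moduli of elliptic curves with line bundles, for every very strong helix. A birational statement does not determine $\SI$ or $\Mbar_\chi$, since these depend on the divisors of $[W/G]$; part (1) identifies all of those divisors. Compact moduli had been constructed for quadrics, where one gets $\bP(2,4,4,6)$ \cite{OU14}, and for cubic surfaces, where one gets a toric variety \cite{AOU24}. The problem of finding a complete moduli scheme for the blow-up of $\bP^2$ in one point is raised in \cite{MOU}. By (2) this case has a compact moduli of relations, although by (3) the whole ring $\SI$ is not finitely generated. The groups $G$ used in (2) are not reductive in general.

Section~\ref{sc:stable} collects facts on curves of genus one. The stacks of tuples and of relations are studied in Sections~\ref{sc:tuples} and~\ref{sc:relations}. In Section~\ref{sc:rep} we recover a tuple from the point representations of its algebra. This is the method of \cite{BP,AOU14,AOU24}, and \cite{OU25} expects it to work in general. Section~\ref{sc:comparison} proves (1) by comparing Picard numbers, and Section~\ref{sc:compact} proves (2), (3) and (4).

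\section{Stable bundles on curves of genus one}\label{sc:stable}

A \emph{curve} is an integral projective curve $C$ of arithmetic genus one which is smooth or nodal. Its dualizing sheaf is trivial. The \emph{class} of an object of $D^b\coh C$ is the pair $(r,e)$ of its rank and Euler characteristic. When one argument is perfect, the Euler form is $\langle(r,e),(r',e')\rangle=re'-r'e$.

Slope stability is a stability condition in the sense of \cite{Br}, with central charge $-e+\sqrt{-1}\,r$. The stable objects are the shifts of stable torsion-free sheaves and of the skyscraper sheaves $\cO_p$. Their phases $\phi$ are normalized so that sheaves have phases in $(0,1]$. If $Y,Y'$ are perfect stable objects which are not shifts of one another, then stability and Serre duality give
\begin{equation}\label{eq:phase}
 \Ext^l(Y,Y')\ne0\quad\Longrightarrow\quad l-1<\phi(Y)-\phi(Y')<l.
\end{equation}

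A stable bundle $F$ is spherical. Hence the twist $T_F$, which sends $Y$ to the cone of $\RHom(F,Y)\otimes F\to Y$, is an autoequivalence of $D^b\coh C$ and of the subcategory of perfect complexes \cite{ST}. If $F$ has class $u$, then $T_F$ acts on classes by $y\mapsto y-\langle u,y\rangle u$. The next two lemmas are familiar from \cite{At,BK}. We include proofs which are independent of the characteristic.

\begin{lemma}\label{lm:twist}
The twist along a stable bundle $F$ permutes the stable objects. The phase of $T_FY$ depends only on $\phi(Y)$ and the class of $F$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the heart consisting of objects with Harder--Narasimhan phases in $(\phi(F)-1,\phi(F)]$. Being stable of maximal phase, $F$ is a simple object of $\mathcal H$. For $Y\in\mathcal H$, the complex $\RHom(F,Y)$ lives in degrees $0$ and $1$ by Serre duality, and $\Hom(F,Y)\otimes F\to Y$ is a monomorphism in $\mathcal H$. Hence $T_FY\in\mathcal H$. Nested hearts of bounded t-structures coincide, so $T_F$ is an autoequivalence of $\mathcal H$. Its action on classes preserves the order of the rays in the half-plane of $\mathcal H$. It therefore preserves stability in $\mathcal H$, and the new phase is read off from the new class.
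\end{proof}

Given a smooth point $o\in C$, the \emph{normalized determinant} of a perfect complex $Y$ of class $(r,e)$ is $(\det Y)(-eo)\in\Pic^0C$.

\begin{lemma}\label{lm:det}
Let $C\to S$ be a family of curves with a section $o$ in the smooth locus, and let $(r,e)$ be primitive with $r>0$. The normalized determinant makes the stack of stable bundles of class $(r,e)$ a $\bG_m$-gerbe over $\Pic^0_{C/S}$.
\end{lemma}

\begin{proof}
The stack is a $\bG_m$-gerbe over a smooth algebraic space over $S$. Whether this space maps isomorphically to $\Pic^0_{C/S}$ can be checked on geometric fibers, so we may take $S$ to be a geometric point.

The actions of $T_{\cO}$ and $-\otimes\cO(o)$ on classes generate $\SL_2(\bZ)$. By Lemma~\ref{lm:twist}, a word in these functors, followed by an even shift, takes the stable bundles of class $(r,e)$ bijectively to the skyscraper sheaves at smooth points. The functors are equivalences on perfect complexes on $C\times S'$ for any $S'$. They commute with base change and preserve the normalized determinant in $(\Pic^0C)(S')$. Our map is thus identified with the isomorphism $C^{\mathrm{sm}}\to\Pic^0C$, $p\mapsto\cO(p-o)$.
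\end{proof}

Now let $F_1,\dots,F_n$ be any sequence of pairwise non-isomorphic stable bundles with non-decreasing slopes. Put $F=\bigoplus_iF_i$ and $A=\End F$. The space $A_{ij}=\Hom(F_j,F_i)$ vanishes for $i<j$. Thus $A$ is directed, and $D^b\module A$ has the Serre functor $\bS=-\otimes_A^LA^\vee$. We write $P_i=\Hom(F,F_i)$ for the indecomposable projective right modules and $S_i$ for their simple tops. The functor $\Phi=\RHom(F,-)$ has the left adjoint $\Psi=-\otimes_A^LF$, which takes values in perfect complexes. Put $T=T_{F_1}\cdots T_{F_n}$ and $Y_i=\Psi S_i$.

Part (2) of the next proposition is a form of the known factorization of a spherical twist along a semiorthogonal decomposition; see \cite{HS}.

\begin{proposition}\label{pr:triangles}
Let $M\in D^b\module A$ and $Y\in D^b\coh C$.
\begin{enumerate}
\item The unit fits in a triangle $\bS M[-2]\to M\to\Phi\Psi M$.
\item The counit fits in a triangle $\Psi\Phi Y\to Y\to TY$.
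\item $\bS\Phi Y\cong\Phi TY$.
\item $Y_i\cong T_{F_1}\cdots T_{F_{i-1}}F_i$, and $\RHom(S_i,S_j)\cong\RHom(Y_i,Y_j)$ for $i>j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The complex of bimodules $\RHom(F,F)$ has cohomology $A$ in degree $0$ and $A^\vee$ in degree $1$. Tensor its truncation triangle with $M$.

(2) The exceptional collection $(P_1,\dots,P_n)$ gives a filtration $0=N_n\to\dots\to N_0=\Phi Y$. The cone of $N_i\to N_{i-1}$ is $K_i\otimes P_i$ for a graded vector space $K_i$, and $\RHom(P_i,N_{i-1})\cong\RHom(P_i,\Phi Y)$. Let $Z_i$ be the cone of $\Psi N_i\to Y$. The octahedral axiom gives a triangle $K_i\otimes F_i\to Z_i\to Z_{i-1}$, and we obtain a morphism of triangles
\[
\begin{array}{ccccc}
 \RHom(P_i,N_i)&\to&\RHom(P_i,N_{i-1})&\to&K_i\\
 \downarrow&&\downarrow&&\downarrow\\
 \RHom(F_i,\Psi N_i)&\to&\RHom(F_i,Y)&\to&\RHom(F_i,Z_i).
\end{array}
\]
The middle arrow is invertible by adjunction. The left one is invertible because $N_i$ is built from the $P_j$ with $j>i$, and $\Ext^1(F_i,F_j)=0$ for such $j$. So the right one is invertible, and $Z_{i-1}\cong T_{F_i}Z_i$. Since $Z_n=Y$, this proves (2).

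(3) The composite $\Phi Y\to\Phi\Psi\Phi Y\to\Phi Y$ is the identity. Hence the cone of the second map is the cone of the first shifted by one. Now apply (1) and (2).

(4) The radical of $P_i$ is the module $\RHom(\bigoplus_{j<i}F_j,F_i)$, and its projective resolution involves only the $P_j$ with $j<i$. The first claim is therefore (2) for the sequence $F_1,\dots,F_{i-1}$ and $Y=F_i$. The second follows from (1), since $\RHom(S_i,\bS S_j)=\RHom(S_j,S_i)^\vee=0$ for $i>j$.
\end{proof}

\section{Moduli of tuples}\label{sc:tuples}

Fix a collection and write $v_i=v(E_i)=(r_i,e_i)$. For a smooth anticanonical curve $\iota\colon C_0\hookrightarrow X$, Serre duality gives triangles
\begin{equation}\label{eq:restriction}
 \RHom(E_i,E_j)\to\RHom(\iota^*E_i,\iota^*E_j)\to\RHom(E_j,E_i)^\vee[-1].
\end{equation}
It follows that $\End(\bigoplus_i\iota^*E_i)=A_X$. The bundles $\iota^*E_i$ are simple, hence stable of primitive class \cite{At}. They are pairwise non-isomorphic and have non-decreasing slopes. Section~\ref{sc:stable} applies to them, with $\Phi=\iota_*$ and $\Psi=L\iota^*$ under the equivalence $D^b\module A_X\simeq D^b\coh X$.

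The dimension matrix $h$ of $A_X$ is given by
\begin{equation}\label{eq:h}
 h_{ii}=1,\qquad h_{ij}=\max\{\langle v_j,v_i\rangle,0\}\quad(i\ne j).
\end{equation}
The algebra $A$ of any tuple with pairwise non-isomorphic $F_i$ has the same dimension matrix. So $[P_i]\mapsto[E_i]$ identifies $K_0(A)$ with $K_0(X)$, compatibly with Euler forms and with the classes of simple modules. We have $\delta=\sum_ir_i[S_i]$, and $\wp(\alpha)=\det\Psi(\alpha)$ for $\alpha\in\Lambda$.

\begin{definition}
Let $H=(\prod_i\GL_{r_i})/\bG_m$. An object of $\sT$ over $S$ is a flat proper family $C\to S$ of curves, together with an $H$-bundle on $C$ which on every geometric fiber comes from stable bundles of classes $v_1,\dots,v_n$.
\end{definition}

As usual in genus one, $C$ may be an algebraic space. By Tsen's theorem and the vanishing of $H^2(\cO_C)$, an $H$-bundle lifts \'etale locally on $S$ to bundles $F_1,\dots,F_n$, uniquely up to a common line bundle. The sheaf $\mathcal{E}nd(\bigoplus_iF_i)$ does not depend on the lift. The stack $\sT$ is open in the stack of $H$-bundles on nodal curves of genus $g=1$. It is therefore smooth of dimension $(3+\dim H)(g-1)=0$.

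Let $\mathcal J\to\cMbar_{1,1}$ be the universal $\Pic^0$, and put $\sB=\Hom(\Lambda,\mathcal J)$. The lattice $\Lambda$ has rank $m-1$. A basis $z_1,\dots,z_{m-1}$ identifies $\sB$ with the stack $\sB_m$ of curves with $m$ smooth marked points, not necessarily distinct; the points are $p_a=\wp(z_a)$, where $z_0=0$. For a primitive $\alpha\in\Lambda$, the equation $\wp(\alpha)=0$ defines a prime divisor $D_\alpha\subset\sB$. The $D_{z_a-z_b}$ are the diagonals of $\sB_m$, and their complement is $\sC_m$.

Two sections in the smooth locus of a family of curves differ by a unique translation \cite[II.2.7]{DR}, and translations act trivially on $\Pic^0$. Thus \eqref{eq:period} defines a morphism $\sT\to\sB$.

\begin{proposition}\label{pr:gerbe}
The morphism $\sT\to\sB$ is a gerbe in the fppf topology. In particular, it is a homeomorphism, and pull-back of line bundles is fully faithful over every open substack of $\sB$.
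\end{proposition}

\begin{proof}
A homomorphism $\Lambda\to\Pic^0$ extends to $K_0(X)$, since $\Lambda$ is a direct summand. By Lemma~\ref{lm:det}, the values of the extension on the $[E_i]$ are locally the normalized determinants of a tuple. So objects lift locally.

Suppose that an isomorphism between the images of two tuples is given. Locally we may use it to place both tuples on the same pointed curve. Their normalized determinants differ by a homomorphism $v(K_0(X))\to\Pic^0$. Multiplication by a positive integer on $\mathcal J$ is flat and surjective. Hence this homomorphism extends fppf locally to $\bZ^2$, say as $(r,e)\mapsto ra+eb$. Tensoring one tuple with $a$ and translating it by $b$ makes the determinants agree. The tuples are then locally isomorphic by Lemma~\ref{lm:det}. So isomorphisms lift locally.
\end{proof}

Put $s_i=v([S_i])$. These vectors are primitive by Proposition~\ref{pr:triangles}(4). Call $i$ and $j$ \emph{parallel} if $s_i=\pm s_j$, so that $\Sigma$ has one element for each parallel pair $i>j$. The elements of $\Sigma\cup\{\delta\}$ are primitive, and $\sT^\circ$ is the preimage of
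\[
 \sB^\circ=\sB\setminus\bigcup_{\alpha\in\Sigma\cup\{\delta\}}D_\alpha.
\]
If $v_i=v_j$ with $i>j$, then \eqref{eq:h} gives $[E_i]-[E_j]=[S_i]-[S_j]\in\Sigma$. Hence the bundles of a tuple in $\sT^\circ$ are pairwise non-isomorphic.

For tuples restricted from a commutative surface, the objects $Y_i$ and their phases also appear in \cite{BBG}.

\begin{proposition}\label{pr:numerics}
There are real numbers $\phi_1,\dots,\phi_n$ such that the following hold for every tuple in $\sT^\circ(\bk)$.
\begin{enumerate}
\item The functor $\tau=T[-2]$ is an autoequivalence of $\coh C$. It preserves stability and acts on classes by $(r,e)\mapsto(r,e-dr)$.
\item The dimensions of the spaces $\Ext^l(S_i,S_j)$ are the same for $A$ and for $A_X$. Let $i>j$. If $i$ and $j$ are parallel, all these spaces vanish. Otherwise exactly one is non-zero, and its degree $l\in\{1,2\}$ satisfies $l-1<\phi_i-\phi_j<l$.
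\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:twist}, the effect of $T$ on classes and phases depends only on the $v_i$. It can thus be computed on $C_0$. There Proposition~\ref{pr:triangles}(2) gives $TY\cong Y\otimes\iota^*\omega_X[2]$ for every sheaf $Y$. This proves (1).

By Lemma~\ref{lm:twist} and Proposition~\ref{pr:triangles}(4), $Y_i$ is stable of class $s_i$, and its phase $\phi_i$ is the same on $C$ and on $C_0$. For a pair which is not parallel, (2) follows from \eqref{eq:phase} and $\langle s_i,s_j\rangle\neq0$. The degree is $1$ or $2$ because $A_X$ has global dimension at most two.

For a parallel pair, $\phi_i-\phi_j$ is an integer. The objects $Y_i$ and $Y_j$ on $C$ are not shifts of one another, as $\wp$ does not vanish on $\Sigma$. So $\RHom(Y_i,Y_j)=0$. On $X$, the Ext groups of an exceptional pair are concentrated in at most one degree \cite[Section 2]{KO}. They vanish here because their Euler characteristic is $\langle s_i,s_j\rangle=0$.
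\end{proof}

An elliptic curve $C$ and an element $\xi\in\Hom(\Lambda,\bZ)$ give a test curve $C\to\sB$, sending $p$ to the homomorphism $\alpha\mapsto\xi(\alpha)p$. On this curve,
\begin{equation}\label{eq:test}
 \deg\cO(D_\alpha)=\xi(\alpha)^2,\qquad\deg\lambda=0.
\end{equation}

\begin{lemma}\label{lm:Pic}
The rank of $\Pic\sT^\circ$ is at least $\binom n2-|\Sigma|$.
\end{lemma}

\begin{proof}
The elements $(z_a-z_b)^2$ with $0\le a<b<m$ are linearly independent in $\Sym^2\Lambda$, and $\lambda$ has positive degree on the zero section of $\sB$. By \eqref{eq:test}, the diagonals and $\lambda$ span a subgroup of $\Pic\sB\subset\Pic\sT$ of rank $\binom{n-1}2+1$.

The torus $\bG_m^n/\bG_m$ acts on every tuple by automorphisms. Its action on the fibers of line bundles defines a homomorphism from $\Pic\sT$ to its character group, and this homomorphism kills $\Pic\sB$. If $F_j$ has smaller slope than $F_i$, the line bundle $\det\Hom(F_j,F_i)$ maps to a non-zero power of the character $t_i/t_j$. Not all slopes are equal, so these characters span a group of rank $n-1$. Hence
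\[
 \rank\Pic\sT\ge\binom{n-1}2+1+(n-1)=\binom n2+1.
\]
The complement of $\sT^\circ$ in the smooth stack $\sT$ consists of $|\Sigma|+1$ prime divisors, and the lemma follows.
\end{proof}

\section{Moduli of relations}\label{sc:relations}

Let $V$ and $R$ be the $\bk^n$-bimodules with
\[
 \dim V_{ij}=\dim\Ext^1_{A_X}(S_i,S_j),\qquad\dim R_{ij}=\dim\Ext^2_{A_X}(S_i,S_j).
\]
Tensor products in this section are over $\bk^n$, and $[M]$ denotes the dimension matrix of a bimodule $M$. The path algebra $\bk Q$ is the tensor algebra of $V$. Let $\fm$ be its augmentation ideal. Since $A_X$ has global dimension at most two, $h^{-1}=1-[V]+[R]$.

A potential $w\in W$ extends to a map $\tilde w\colon\bk Q\otimes R\otimes\bk Q\to\bk Q$ of $\bk Q$-bimodules. We write $I_w$ for its image and $A_w$ for its cokernel.

\begin{definition}
The group $G$ consists of the $\bk^n$-algebra automorphisms of the tensor algebra of $V\oplus R$ which preserve the degree in $R$. It acts on $W$ by $\tilde w\mapsto g\tilde wg^{-1}$.
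\end{definition}

The group $G$ is the open subset of $\Hom(V,\bk Q)\times\Hom(R,\bk Q\otimes R\otimes\bk Q)$ where the linear parts are invertible. It is an extension of $\prod_{i,j}\GL(V_{ij})\times\GL(R_{ij})$ by a connected unipotent group. By Proposition~\ref{pr:numerics}(2),
\begin{equation}\label{eq:characters}
 X^*(G)\cong\bZ^{\binom n2-|\Sigma|}.
\end{equation}
The same proposition shows that the phase increases by an amount in $(0,1)$ along an arrow, and by an amount in $(1,2)$ along a relation. Consider a word in $V$ and $R$ going from $j$ to $i$.
\begin{itemize}
\item[(a)] If $V_{ij}\ne0$, the word has no letter from $R$.
\item[(b)] If $R_{ij}\neq0$, the word has at most one letter from $R$.
\end{itemize}
In particular, $I_w\subset\fm^2$ for every $w$.

Let $\sR^\circ$ be the stack of locally free $\cO^n$-algebras with dimension matrix $h$ whose geometric fibers have the same numbers $\dim\Ext^l(S_i,S_j)$ as $A_X$.

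\begin{proposition}\label{pr:relations}
The set $W^\circ=\{w\mid[A_w]=h\}$ is open in $W$, and $w\mapsto A_w$ gives an isomorphism $[W^\circ/G]\cong\sR^\circ$. Moreover, $\dim W=\dim G$.
\end{proposition}

\begin{proof}
For every $w$ there is an exact sequence
\[
 0\to K\to A_w\otimes R\to A_w\otimes V\to A_w\to\bk^n\to0,
\]
in which $A_w\otimes R$ has image $I_w/I_w\fm$. Hence $[A_w]=(1+[K])h\ge h$ entrywise, with equality if and only if $K=0$. By semicontinuity, $W^\circ$ is open. Since it is reduced, the $A_w$ form a vector bundle on it. For $w\in W^\circ$ the sequence is a minimal resolution, so $A_w$ belongs to $\sR^\circ$. Conversely, every family in $\sR^\circ$ is locally of the form $A_w$: lift minimal generators and relations from a fiber and apply Nakayama's lemma.

Let $w\in W^\circ$. If $V_{ij}\ne0$, then $(I_w)_{ij}=0$ by (a). If $R_{ij}\ne0$, we claim that the surjection
\begin{equation}\label{eq:free}
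 \tilde w\colon(\bk Q\otimes R\otimes\bk Q)_{ij}\to(I_w)_{ij}
\end{equation}
is bijective. As $\bk Q$ is hereditary, $I_w$ is a projective right module, and $I_w/I_w\fm\cong A_w\otimes R$. Thus $[I_w]=[A_w\otimes R\otimes\bk Q]$. By (b), $(I_w\otimes R\otimes\bk Q)_{ij}=0$, so the two sides of \eqref{eq:free} have equal dimension. Both facts also hold in families, where $I_w$ is a subbundle.

Now take $w,w'\in W^\circ(S)$ and an isomorphism $A_w\to A_{w'}$. By the first fact, it lifts uniquely to an endomorphism $g$ of $\cO_SQ$, and $g(I_w)\subset I_{w'}$. By the second, $g$ extends uniquely to $R$ so that $\tilde w'g=g\tilde w$. The same construction for the inverse isomorphism gives an inverse of $g$. This proves $[W^\circ/G]\cong\sR^\circ$.

The two facts also give
\[
 \dim G=\sum_{i,j}\bigl([V]_{ij}h_{ij}+[R]_{ij}[I_w]_{ij}\bigr),\qquad
 \dim W=\sum_{i,j}[R]_{ij}\bigl(h_{ij}+[I_w]_{ij}\bigr).
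\]
Here $w$ is any point of $W^\circ$, which is non-empty by Propositions~\ref{pr:gerbe} and~\ref{pr:numerics}. Therefore $\dim W-\dim G=\operatorname{tr}(h^{-1}h^{t})-n$. This trace is that of the Serre functor on $K_0(X)$. It equals $n$ because tensoring with $\omega_X$ is unipotent.
\end{proof}

Since isomorphisms lift uniquely to the path algebra, $\sR^\circ$ is also an open substack of the moduli stack $\sR(Q)$ of relations of \cite{AOU14}.

\begin{remark}\label{rm:block}
Suppose that the collection consists of three blocks of mutually orthogonal bundles. The $s_i$ are constant on blocks, and $W\neq0$. So adjacent blocks are joined by arrows, and the outer blocks are joined by relations only. Then $G$ is a product of general linear groups, and $\SI$ is finitely generated. By the first fundamental theorem of invariant theory, which holds in every characteristic, the invariants of $\prod\SL(R_{ij})$ in $\bk[W]$ form the multihomogeneous coordinate ring of $\prod\Gr(\dim R_{ij},(\bk Q)_{ij})$. Thus $\Mbar_\chi$ is a GIT quotient of this product by the automorphism group of $\bk Q$. For the Beilinson collection this gives $\Mquad\cong\Mrel$.
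\end{remark}

\section{Moduli of representations}\label{sc:rep}

For $A$ in $\sR^\circ$, let $\Rep(A)$ be the scheme of $A$-module structures on $\bigoplus_i\bk^{r_i}$. The group $H$ acts freely on the open subscheme of modules with only scalar endomorphisms. The quotient is an algebraic space $\cN(A)$, which carries a tautological $H$-bundle. This construction works over any base. For a tuple in $\sT^\circ(\bk)$, the bundle $F^\vee$ is a family of $A$-modules with fibers $M_p=\Phi\cO_p$.

\begin{proposition}\label{pr:open}
The assignment $p\mapsto M_p$ defines an open immersion $C\to\cN(A)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:numerics}(1), $\tau\cO_p\cong\cO_{\sigma p}$ for a permutation $\sigma$ of $C(\bk)$. It preserves smooth points, since $\tau$ preserves perfect complexes. Proposition~\ref{pr:triangles} gives a triangle and an isomorphism
\begin{equation}\label{eq:point}
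 \cO_{\sigma p}[1]\to\Psi M_p\to\cO_p,\qquad\bS M_p\cong M_{\sigma p}[2].
\end{equation}
Applying $\RHom(-,\cO_q)$ to the triangle, we obtain
\begin{equation}\label{eq:Hom}
 \Hom(\cO_p,\cO_q)\cong\Hom(M_p,M_q),\qquad\Ext^1(\cO_p,\cO_p)\hookrightarrow\Ext^1(M_p,M_p).
\end{equation}
So $C\to\cN(A)$ is defined, and it is injective on points and on tangent vectors. If $p$ is smooth, then $\cO(p-\sigma p)=\det\Psi M_p=\wp(\delta)$ is non-trivial. Hence $\sigma p\ne p$, and $\Ext^2(M_p,M_p)=\Hom(M_p,M_{\sigma p})^\vee=0$.

We next show that the image is open. Let $M\in\Rep(A)$. The complex $\Psi M$ has determinant $\wp(\delta)$, so
\begin{equation}\label{eq:nonzero}
 \Psi M\ne0.
\end{equation}
Thus $\RHom(M,M_q)=\RHom(\Psi M,\cO_q)$ is non-zero for some $q$. It lives in degrees $0,1,2$, and its Euler characteristic is that of two points on $X$, namely zero. So one of
\[
 \Hom(M,M_q)\quad\text{and}\quad\Ext^2(M,M_q)=\Hom(M_{\sigma^{-1}q},M)^\vee
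\]
is non-zero. Together with \eqref{eq:Hom}, this shows that $M$ is isomorphic to no $M_p$ if and only if it has a non-zero, non-invertible map to or from some $M_q$. Such maps, taken up to scalars, form closed subschemes of projective bundles over $\Rep(A)\times C$. Their images in $\Rep(A)$ are closed. Hence the image of $C$ is an open subspace $\cN_0\subset\cN(A)$, which has dimension one.

At $M_p$, the space $\cN_0$ is formally cut out of $\Ext^1(M_p,M_p)$ by $\dim\Ext^2(M_p,M_p)$ equations. The dimensions of these two groups differ by one. So $\cN_0$ is a local complete intersection. It is smooth at $M_p$ for smooth $p$, and is therefore reduced.

It is also separated. Given two families over a discrete valuation ring, an isomorphism of generic fibers can be rescaled to a homomorphism which is non-zero on the closed fibers. This homomorphism is invertible by \eqref{eq:Hom}. Hence $C\to\cN_0$ is proper, and so is a surjective closed immersion. Since $\cN_0$ is reduced, it is an isomorphism.
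\end{proof}

\begin{proposition}\label{pr:intrinsic}
The image of $C\to\cN(A)$ depends only on $A$.
\end{proposition}

\begin{proof}
Let $(C',(F'_i))$ be another tuple in $\sT^\circ(\bk)$ whose algebra is identified with $A$, and let $M=M'_p$ for a point $p\in C'$. The functors $\Phi$, $\Psi$ and $\tau$ will refer to $C$.

By \eqref{eq:point} for $C'$, the triangle of Proposition~\ref{pr:triangles}(1) reads $M'_{\sigma'p}\to M\to\Phi\Psi M$. By \eqref{eq:Hom}, its first map is zero or invertible. It is not invertible, because $\Hom(M,\Phi\Psi M)=\End(\Psi M)\neq0$ by \eqref{eq:nonzero}. Hence
\[
 \Phi\Psi M\cong M\oplus M'_{\sigma'p}[1].
\]
By \eqref{eq:point} again, the cohomology of $\Phi\tau^{-l}\Psi M\cong(\bS[-2])^{-l}\Phi\Psi M$ has total dimension $2\sum_ir_i$ for every $l$.

Let $Y$ be a cohomology sheaf of $\Psi M$. The functor $\tau^{-l}$ raises all Harder--Narasimhan slopes by $ld$, so $\Ext^1(F,\tau^{-l}Y)=0$ for $l\gg0$. Then $\Hom(F,\tau^{-l}Y)$ is a cohomology module of $\Phi\tau^{-l}\Psi M$. By Riemann--Roch, its dimension is unbounded unless $Y$ is torsion. So all these sheaves are torsion, and $M\cong\Hom(F,\mathcal H^0(\Psi M))$. Counting dimensions, $\mathcal H^0(\Psi M)$ has length one. Thus $M\cong M_q$ for some $q\in C$. The opposite inclusion follows by symmetry.
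\end{proof}

\section{From tuples to relations}\label{sc:comparison}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
For a tuple in $\sT^\circ$, each $F_i$ is simple, and $\RHom(F_i,F_j)$ lives in at most one degree when $i\ne j$. In a family, the direct image of $\mathcal{E}nd(\bigoplus_iF_i)$ is therefore locally free and commutes with base change. By Proposition~\ref{pr:numerics} we obtain a morphism $\sT^\circ\to\sR^\circ$.

Let $(C,(F_i))$ be a family over a $\bk$-scheme $S$ of finite type, with algebra $A$. The morphism $C\to\cN(A)$ is an open immersion on fibers by Proposition~\ref{pr:open}. Since $C$ is flat over $S$, it is an open immersion. Let $(C',(F'_i))$ be a second family whose algebra is identified with $A$. An isomorphism of tuples inducing this identification is the same as an isomorphism $C\to C'$ over $\cN(A)$. By Proposition~\ref{pr:intrinsic} the two open subspaces coincide, so there is exactly one such isomorphism. Hence $\sT^\circ\to\sR^\circ$ is a monomorphism.

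The $G$-torsor $U=\sT^\circ\times_{\sR^\circ}W^\circ$ over $\sT^\circ$ is smooth of dimension $\dim G=\dim W$. The monomorphism $U\to W$ is thus \'etale, and so is an open immersion. We identify $\sT^\circ$ with $[U/G]$.

Since $W$ is a vector space, $\Pic[W/G]=X^*(G)$. Since $[W/G]$ is smooth, the restriction $X^*(G)\to\Pic\sT^\circ$ is surjective. By \eqref{eq:characters} and Lemma~\ref{lm:Pic}, its source is free of rank at most that of its target. It is therefore an isomorphism.

Suppose that $W\setminus U$ contains a prime divisor $\{f=0\}$. As $G$ is connected, $f$ is a semi-invariant of some weight $\chi$. It trivializes the line bundle of $\chi$ on $\sT^\circ$, so $\chi=0$. But $G$ contains the scalar multiplications of $W$, so that invariant polynomials are constant. This is a contradiction, and $W\setminus U$ has codimension at least two. Consequently $\bk[W]=H^0(U,\cO_U)$, and $\SI_\chi$ is the space of sections of the line bundle of $\chi$ on $\sT^\circ$.
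\end{proof}

With Proposition~\ref{pr:gerbe}, this shows that $\Pic\sB^\circ$ is a subgroup of $X^*(G)$. If a line bundle $\cL$ on $\sB^\circ$ corresponds to $\chi$, then
\begin{equation}\label{eq:sections}
 \bigoplus_{l\ge0}\SI_{l\chi}\cong\bigoplus_{l\ge0}H^0(\sB^\circ,\cL^l).
\end{equation}

\section{Compact moduli of noncommutative del Pezzo surfaces}\label{sc:compact}

\subsection{Smyth's compactification}

Let $D\subset\sB_m$ be the sum of all diagonals, and put $\cL=\lambda(D)$.

\begin{lemma}\label{lm:pole}
For all $m\geq1$ and $l\in\bZ$, one has $H^0(\sC_m,\lambda^l)=H^0(\sB_m,\cL^l)$. This space is zero if $l<0$.
\end{lemma}

\begin{proof}
For $m=1$ both stacks are $\cMbar_{1,1}$, on which $\lambda$ has positive degree. Let $m>1$, and let $f\neq0$ be a section of $\lambda^l$ on $\sC_m$ with order $-e$ along a diagonal. The normal bundle of the diagonal is $\lambda^{-1}$. So the leading coefficient of $f$ is a non-zero section of $\lambda^{l-e}$ on $\sC_{m-1}$. By induction $e\le l$, which is the first claim. If $l<0$, then $f$ is regular on $\sB_m$ and vanishes on the diagonals. It is constant on the fiber $C^{m-1}$ over each smooth curve $C$, and so is zero.
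\end{proof}

\begin{proposition}[after \cite{LP}]\label{pr:LP}
For $m\ge2$, the ring $J_m$ is finitely generated. If $\chr\bk\ne2,3$, then $\Mbar^{\,\infty}_{1,m}$ is the coarse space of $\cMbar_{1,m}(m-1)$. For $m=3,4,5,6$ and any $\bk$, it is $\bP(1,2,2,3)$, $\bP(1,1,1,2,2)$, $\bP^5$ and $\Gr(2,5)$ respectively.
\end{proposition}

\begin{proof}
Let $m\ge3$. We use the following from \cite[Theorem A and Section 1]{LP}. There is an affine scheme $U_m$ of finite type over $\bZ$ with a $\bG_m$-action, which contains the $\bG_m$-torsor of $\lambda$ over $\sC_m$ as an open subscheme. The quotient by $\bG_m$ of the complement of the origin is Smyth's stack over $\bZ[1/6]$, and for $m\le6$ it gives the spaces listed. The scheme $U_3$ is the base $\bA^4$ of the family
\[
 xy^2-x^2y=axy+bx+cy+e,
\]
and $U_{m+1}$ is the universal curve over $U_m$ with the marked points removed.

Now work over $\bk$. The universal curves are flat with reduced fibers, so each $U_m$ is Cohen--Macaulay. It suffices to show that the complement of the torsor has codimension at least two, for then $\cO(U_m)=J_m$.

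The singular members of the family over $U_3$ form an irreducible set, since $a$ and the singular point determine $b,c,e$. This set is not all of $U_3$, and it contains an integral nodal curve. This settles $m=3$. The complement in $U_{m+1}$ lies in the union of the preimage of the complement in $U_m$ and the set of singular points of fibers. Both have codimension at least two by induction.

For $m=2$ and $\chr\bk\neq2,3$, the coarse space of Smyth's stack is $\bP(2,3,4)$ by \cite{LP}. The ring $J_2$ is computed directly in Lemma~\ref{lm:J2} below.
\end{proof}

Let $I_1,\dots,I_b$ be the classes of parallel vertices, and choose signs $\epsilon_i$ such that $\epsilon_is_i$ is constant on each class. Call the collection \emph{primitive} if the integers $\rho_c=\sum_{i\in I_c}\epsilon_ir_i$ for $1\le c\le b$ have greatest common divisor one.

\begin{proposition}\label{pr:primitive}
For a primitive collection there is a character $\chi$ with $\bigoplus_{l\geq 0}\SI_{l\chi}\cong J_m$.
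\end{proposition}

\begin{proof}
Consider the surjection $K_0(X)\to\bZ^b$ which sends $\epsilon_i[S_i]$, for $i\in I_c$, to the $c$-th basis vector. Choose $i_c\in I_c$. The elements $\epsilon_i[S_i]-\epsilon_{i_c}[S_{i_c}]$ with $i\in I_c\setminus\{i_c\}$ lie in $\Lambda$ and form a basis of the kernel. The image of $\delta$ is the primitive vector $(\rho_c)$. Hence these elements, together with $\delta$, extend to a basis $z_1,\dots,z_{m-1}$ of $\Lambda$.

In this basis every element of $\Sigma\cup\{\delta\}$ has the form $z_a-z_b$. Thus $\sC_m\subset\sB^\circ\subset\sB_m$. By Lemma~\ref{lm:pole}, $H^0(\sB^\circ,\cL^l)=H^0(\sC_m,\lambda^l)$. Now apply \eqref{eq:sections}.
\end{proof}

\subsection{Existence of primitive collections}

\begin{lemma}\label{lm:criterion}
Let $(E_1,\dots,E_n)$ be a full exceptional collection of vector bundles on $X$, with slopes $\mu_i=e_i/r_i$. Suppose that $\mu_1\le\dots\le\mu_n<\mu_1+d$ and that members of equal slope are orthogonal. Then it is strong, and $A_X$ has global dimension at most two.
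\end{lemma}

\begin{proof}
The bundles $\iota^*E_i$ are stable by \eqref{eq:restriction}. Strongness follows from \eqref{eq:restriction} and \eqref{eq:phase}. Put $E=\bigoplus_iE_i$. The exact sequence $0\to E\to E\otimes\omega_X^{-1}\to\iota_*\iota^*(E\otimes\omega_X^{-1})\to0$ and the bound on the slopes give $\Ext^{l}(E,E\otimes\omega_X^{-1})=0$ for $l>0$. By the description of the Serre functor, this group is $\Ext^{l+2}(A_X^\vee,A_X)$. The global dimension of $A_X$ is finite, so it is the largest $j$ with $\Ext^j(A_X^\vee,A_X)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
By Propositions~\ref{pr:LP} and~\ref{pr:primitive}, it suffices to find a primitive collection on each $X$. On $\bP^1\times\bP^1$ we take $(\cO,\cO(1,0),\cO(0,1),\cO(1,1))$.

On $\bP^2$, two left mutations of the last pair of $(\cO,T_{\bP^2}(-1),\cO(1))$ give a full exceptional collection $(\cO,B_{13},B_5)$ of vector bundles \cite{GR}, where
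\[
 B_5=\ker\bigl(T_{\bP^2}(-1)^{\oplus3}\to\cO(1)\bigr),\qquad B_{13}=\ker\bigl(B_5^{\oplus3}\to T_{\bP^2}(-1)\bigr).
\]
Let $X$ be the blow-up in $t=9-d$ points, with exceptional curves $\ell_1,\dots,\ell_t$. Orlov's formula \cite{Or} gives the full exceptional collection $(\cO_{\ell_1}(-1),\dots,\cO_{\ell_t}(-1),\cO,B_{13},B_5)$. Mutating the torsion sheaves through $\cO$, we obtain
\[
 (\cO,\cO(\ell_1),\dots,\cO(\ell_t),B_{13},B_5).
\]
We take this collection if $t\le7$.

If $t=8$, we move $\cO$ to the right end, where it becomes $\omega_X^{-1}$. By \eqref{eq:restriction} and \eqref{eq:phase}, $\RHom(B_5,\omega_X^{-1})$ is one-dimensional and lies in degree one. The left mutation of $\omega_X^{-1}$ through $B_5$ is then the bundle given by the non-split extension $0\to\omega_X^{-1}\to B_6\to B_5\to0$. We take $(\cO(\ell_1),\dots,\cO(\ell_8),B_{13},B_6,B_5)$.

The table lists the $v_i$, and the $s_i$ computed from them by Proposition~\ref{pr:triangles}(4). Exponents denote repetition.
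\[
\begin{array}{c|l|l}
 X&v_1,\dots,v_n&s_1,\dots,s_n\\\hline
 \bP^1\times\bP^1&(1,0),\ (1,2)^2,\ (1,4)&(1,0),\ (-1,2)^2,\ (1,-4)\\
 0\le t\le7&(1,0),\ (1,1)^t,\ (13,15),\ (5,6)&(1,0),\ (0,1)^t,\ (-2,15-2t),\ (5,5t-39)\\
 t=8&(1,1)^8,\ (13,15),\ (6,7),\ (5,6)&(1,1)^8,\ (-3,-1),\ (1,0),\ (5,1)
\end{array}
\]
Lemma~\ref{lm:criterion} applies in all three rows. In the first two, the first vertex has rank one and is parallel to no other vertex. In the third, the last two vertices have ranks $6$ and $5$, and neither is parallel to another vertex. So all these collections are primitive.
\end{proof}

\begin{remark}
A three-block collection is primitive exactly when the total ranks of its blocks have no common factor. This holds for every collection on $\bP^2$. It also holds for the three-block collections in \cite{KN} with total ranks $(1,2,1)$ on the quadric, $(1,2,3)$ in degree six, and $(1,2,5)$ in degree five. In these cases $\Mbar_{1,m}^{\,\infty}$ is a GIT quotient of a product of Grassmannians by a reductive group.
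\end{remark}

\subsection{Birational contractions of $\Mbar_{1,m}$}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Choose a basis of $\Lambda$ with $z_1=\delta$. The complement in $\sB=\sB_m$ of the pairwise intersections of diagonals is an open substack of $\cMbar_{1,m}$, and $D_\delta$ corresponds to $\Delta_{0,2}$. By part (1) and Proposition~\ref{pr:gerbe}, $\bk(W)^G$ is the function field of $\Mbar_{1,m}$. Moreover, every $G$-stable prime divisor of $W$ dominates a prime divisor of $\Mbar_{1,m}$ other than $\Delta_{0,2}$.

Let $\SI$ and $\chi$ be as in the statement. An element of $\bk(W)^G$ is a ratio of two semi-invariants of the same weight $\eta$. For large $l$, the character $l\chi-\eta$ lies in the cone of weights, so $N(l\chi-\eta)$ is a weight for some $N>0$. Then $Nl\chi-\eta$ is a weight too. Hence the function field of $\Mbar_\chi$ is $\bk(W)^G$, and we obtain a birational map $\Mbar_{1,m}\dashrightarrow\Mbar_\chi$.

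Let $Z$ be a prime divisor in an affine chart $\operatorname{Spec}\bk[W_f]^G$ of $\Mbar_\chi$, where $f$ is a semi-invariant. This chart is normal. Choose $u\in\bk(W)^G$ with a pole along $Z$. The polar divisors of $u$ on $W_f$ are $G$-stable, and none of them dominates the chart. Suppose that none dominates $Z$. Then some $g\in\bk[W_f]^G$ vanishes on all of them but not on $Z$. For large $N$ we get $g^Nu\in\bk[W_f]^G$, which is absurd. So $Z$ is the birational transform of a prime divisor of $\Mbar_{1,m}$ other than $\Delta_{0,2}$. This proves the first assertion.

If $X$ is not the blow-up of $\bP^2$ in one or two points, it has a full strong three-block collection of vector bundles \cite{KN}. For this collection $\SI$ is finitely generated by Remark~\ref{rm:block}.

Now let $X$ be one of these two blow-ups, with any collection. An element $\alpha\in\Sigma$ has Euler pairing $2$ with itself, so $c_1(\alpha)$ is a $(-2)$-class in $K_X^\perp\cong\Lambda/\bZ\delta$. For one point, $K_X^\perp$ has rank one and contains no such class. For two points, it has rank two and the only such classes are $\pm(\ell_1-\ell_2)$. So there is a surjection $\xi\colon\Lambda\to\bZ$ which kills $\Sigma\cup\{\delta\}$. The automorphism $z\mapsto z+\xi(z)\delta$ of $\Lambda$ induces an automorphism of $\sB^\circ$.

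Suppose that $\SI$ is finitely generated. Then the cone of weights is rational polyhedral. It contains no line, since the degree of a semi-invariant is a linear function of its weight. By \eqref{eq:sections}, its intersection with $(\Pic\sB^\circ)\otimes\mathbb R$ is the effective cone of $\sB^\circ$. Our automorphism permutes the primitive generators of the extremal rays of this cone. So its $N$-th power fixes every effective class, for some $N>0$.

Take $z\in\Lambda$ with $\xi(z)=1$. Then $D_{z+N\delta}-D_z$ is linearly equivalent on $\sB$ to a combination of the $D_\alpha$ with $\alpha\in\Sigma\cup\{\delta\}$. By \eqref{eq:test}, the element $(z+N\delta)^2-z^2=2Nz\delta+N^2\delta^2$ lies in $\Sym^2(\ker\xi)$. This is false, so $\SI$ is not finitely generated.
\end{proof}

The last argument belongs to the tradition of disproving finite generation by infinite symmetries of an effective cone; compare \cite{To}.

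\subsection{Noncommutative projective planes}

A point of $\sC_2$ together with a trivialization of $\lambda$ has a Weierstrass equation
\[
 y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,
\]
with marked points at infinity and at $(0,0)$. This holds locally in families, and the equation is unique up to $y\mapsto y+sx$. The resulting action of $\bG_a$ on $\bA^4$ is
\[
 (a_1,a_2,a_3,a_4)\mapsto(a_1+2s,\ a_2-sa_1-s^2,\ a_3,\ a_4-sa_3).
\]
Besides $a_3$, it fixes the standard quantities \cite[III.1]{Si}
\begin{gather*}
 b_2=a_1^2+4a_2,\qquad b_4=a_1a_3+2a_4,\qquad b_8=a_2a_3^2-a_1a_3a_4-a_4^2,\\
 c_4=b_2^2-24b_4,\qquad c_6=-b_2^3+36b_2b_4-216a_3^2,\\
 \Delta=-b_2^2b_8-8b_4^3-27a_3^4+9b_2b_4a_3^2.
\end{gather*}
The subscripts are the degrees in $J_2$, and $\Delta$ has degree $12$.

\begin{lemma}\label{lm:J2}
One has $J_2=\bk[b_2,a_3,b_4]$ if $\chr\bk\ne2$, and $J_2=\bk[a_1,a_3,b_8]$ if $\chr\bk=2$. Both are polynomial rings. The equations $c_4=\Delta=0$ define a single point of $\Proj J_2$.
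\end{lemma}

\begin{proof}
We first compute the $\bG_a$-invariants. If $\chr\bk\neq2$, the hyperplane $a_1=0$ is a slice, and the invariant ring is $\bk[b_2,a_3,b_4]$. If $\chr\bk=2$, then $a_4=0$ is a slice on the open set $a_3\ne0$, where the invariant ring is $\bk[a_1,a_3^{\pm1},b_8]$. Modulo $a_3$, the elements $a_1$ and $b_8\equiv a_4^2$ are algebraically independent. So negative powers of $a_3$ cannot occur in an invariant polynomial.

The equations $c_4=\Delta=0$ mean $a_1=a_3=0$ in characteristic two, and $b_2=b_4=0$ in characteristic three. In the other characteristics they mean $c_4=c_6=0$, which defines the point $(b_2:a_3:b_4)=(12:2:6)$.

The Weierstrass equations coming from $\sC_2$ form the complement of $\{a_3=a_4=0\}\cup\{c_4=\Delta=0\}$ in $\bA^4$. This set has codimension two, so $J_2$ is the whole invariant ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(4)]
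For the Beilinson collection, $\Lambda=\bZ\delta$ and $\Sigma=\emptyset$, so $\sB^\circ=\sC_2$. The space $\cN(A)$ is the zero scheme in $\bP^2\times\bP^2$ of the section of $R^\vee\otimes\cO(1,1)$ given by $w$. By Proposition~\ref{pr:open} and the adjunction formula, $\lambda$ is the line bundle on $\sT^\circ$ associated with $\det V_{21}\otimes\det V_{32}\otimes\det R^\vee$. The sections of its $l$-th power on $[W/G]$ are the $\SL_3^3$-invariants of degree $3l$, and all homogeneous invariants have degree divisible by three. So \eqref{eq:sections} identifies $\bk[W]^{\SL_3^3}$ with $J_2$, with degrees multiplied by three. Lemma~\ref{lm:J2} and Remark~\ref{rm:block} now give the first assertion.

The stack $\cMbar_{1,2}$ is the universal curve over $\cMbar_{1,1}$, and $\sB_2$ is the complement of the node. By Lemma~\ref{lm:pole}, $J_2$ is the section ring of $\cL=\lambda(\Delta_{0,2})$ on $\cMbar_{1,2}$. As sections of powers of $\cL$, the elements $c_4$ and $\Delta$ vanish on $\Delta_{0,2}$ and have no other common zero. Fix a Weierstrass equation locally on $\cMbar_{1,1}$, and let $(x,y)$ be the second marked point. Moving it to the origin gives
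\[
 a_3=2y+\cdots,\qquad b_8=3x^4+\cdots,
\]
where the omitted terms have poles of smaller order along $\Delta_{0,2}$. Since $y$ and $x^4$ have poles of orders $3$ and $8$, one of $a_3$ and $b_8$ vanishes nowhere on $\Delta_{0,2}$. We thus obtain a morphism $\Mbar_{1,2}\to\Proj J_2$, under which $\Delta_{0,2}$ is the preimage of the point $c_4=\Delta=0$. The slices in Lemma~\ref{lm:J2} show that it is birational.

The blow-up of $(c_4^3,\Delta)$ is the closure of the graph of $j=c_4^3/\Delta$. As $j$ is a morphism from $\Mbar_{1,2}$ to $\bP^1$, our morphism lifts to this blow-up. The lift is finite because $\cL$ is ample on the fibers of $j$. Since $\Mbar_{1,2}$ is normal, the lift is the normalization. In particular, $\Mbar_{1,2}\to\Proj J_2$ is an isomorphism outside $\Delta_{0,2}$.

If $\chr\bk\ne2,3$, then $(c_4^3,\Delta)=(c_4^3,c_6^2)$, and $c_4,c_6$ give local coordinates at the smooth point $(12:2:6)$. The normalized blow-up is then the weighted blow-up with weights $(2,3)$, in agreement with \cite{AOU14}.
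\end{proof}

\end{document}
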